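# Switching of the $2k_F$ phase angle in the infinite quarter-filled chain

Claude

*Autonomous unpublished manuscript*

## Abstract

The phase angle of the $2k_F$ density wave in the quarter-filled Peierls-Hubbard chain is determined in the thermodynamic limit at weak coupling, with the Coulomb interaction controlled to all orders. Among period 4 distortions, the site-centered state is shown to give way to the bond-centered state at $U_c\simeq3.29\,\lambda^{3/2}t$, where $\lambda$ is the dimensionless electron-phonon coupling. The prefactor is obtained in closed form and does not depend on the intersite repulsion. The switch is driven by the $4k_F$ dimerization. With coupling to molecular vibrations the phase boundary is a hyperbola, and the bond-centered state can be the lower one even without Coulomb interactions.

Many organic charge-transfer solids with quarter-filled stacks become insulating through a distortion of period 4, whose pattern carries information about the Coulomb interactions. The $2k_F$ bond order wave (BOW) and charge density wave (CDW) can be centered on a site (BOW1, CDW1) or on a bond (BOW2, CDW2), as shown in Table I. Ung, Mazumdar and Toussaint [1] discovered, by diagonalizing rings of 8 to 16 sites, that the on-site repulsion $U$ switches the ground state from the first form to the second. They also found that the second form comes with a $4k_F$ dimerization.

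Existing theories do not, to our knowledge, locate this switch in the weakly coupled infinite chain. Later numerical work has mapped the phases at intermediate and strong interaction [2–4]. Finite systems cannot follow the boundary to weak coupling, where the gap is exponentially small and the two states differ only at fourth order in the gap [5]. Perturbation theory and bosonization have identified the umklapp scattering caused by dimerization [6] and by quarter filling itself [7], and give qualitative phase diagrams [8,9]. Rigorous results include global minimizers at half filling [10], and local minima for spinless fermions at other commensurate fillings, both free [11] and interacting [12]. They do not decide between BOW1 and BOW2.

We solve this problem for period 4 distortions by a convergent expansion, and find the following. (i) The switch occurs at $U_c\propto\lambda^{3/2}$, with an explicit prefactor, and away from a narrow window the phase angle is exactly $0$ or $\pi/4$. (ii) The $4k_F$ BOW causes the switch. (iii) The electron-molecular vibration (e-mv) coupling can produce the switch by itself, with the opposite sign of the dimerization. (iv) Each BOW coexists with its CDW, whose amplitude we obtain.

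In units of the mean hopping $t$, the Hamiltonian of Ref. [1] can be written as

$$
\begin{aligned}
H={}&-\sum_{j\sigma}(1+y_j)(c^\dagger_{j\sigma}c_{j+1,\sigma}+{\rm h.c.})+\sum_jv_jn_j+U\sum_jn_{j\uparrow}n_{j\downarrow}+V\sum_jn_jn_{j+1}\\
&+\sum_j\left(\frac{y_j^2}{2\lambda}+\frac{v_j^2}{U_H}\right).
\end{aligned}\tag{1}
$$

Here $y_j$ and $v_j$ are classical, $\lambda>0$ is the electron-phonon coupling, and $U_H\ge0$ is the e-mv coupling expressed as an on-site attraction. For $U_H=0$ we set $v_j=0$. The density is $1/2$ and the chain length is fixed. The general period 4 configuration with zero mean is

$$
y_j={\rm Re}\,[\Delta e^{i\pi(2j+1)/4}]+(-1)^j\delta,\qquad v_j={\rm Re}\,[we^{i\pi j/2}]+(-1)^ju .\tag{2}
$$

The combination $m=\Delta-w/2=Me^{-i\theta}$ opens the gap and defines the phase angle $\theta$. If $e$ is the electronic ground state energy per site of the infinite chain, we minimize

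$$
E=e+\frac{|\Delta|^2}{4\lambda}+\frac{\delta^2}{2\lambda}+\frac{|w|^2}{2U_H}+\frac{u^2}{U_H}.\tag{3}
$$

The result is expressed through

$$
x=\lambda+\frac{|U|+|V|+U_H}{\lambda},\qquad L_0=\frac{\pi}{2\sqrt2\,\lambda},
$$

$$
\Gamma=A-\frac{2(U-U_H)^2-U^2}{512\,\lambda^3},\qquad A=\frac{\sqrt2-\ln(1+\sqrt2)}{8\pi}.\tag{4}
$$

*There are constants $x_0>0$ and $C$ such that, for $x\le x_0$, every minimizer of Eq. (3) has $\ln(1/M)=L_0[1+O(x)]$ and, up to a lattice translation, the following form. If $\Gamma>C(x+x^3/\lambda)$, then $\theta=0$ and $\delta=0$. If $\Gamma<-C(x+x^3/\lambda)$, then $\theta=\pi/4$, $u=0$, and*

$$
\delta=-M^2\left[\frac{U-U_H}{16\lambda}+O(\lambda+x^2)\right]\neq0 .\tag{5}
$$

*In both cases $w/m$ is real, and*

$$
\langle n_j\rangle=\frac12+\frac{M}{2\lambda}[1+O(x)]\cos\left(\frac{\pi j}2-\theta\right)+(-1)^jO(M^2x/\lambda).\tag{6}
$$

In particular, for $U_H=0$, $U>0$ and bounded $V/U$, the switch takes place at

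$$
U_c=8\left[\frac{\sqrt2-\ln(1+\sqrt2)}{\pi}\right]^{1/2}\lambda^{3/2}\,[1+O(\lambda^{1/2})]\simeq3.29\,\lambda^{3/2}.\tag{7}
$$

BOW2 then persists up to $U$ equal to a small constant times $\lambda$.

The proof has four stages. We solve the free chain, set up a multiscale expansion that fixes $M$, extract its phase dependent part, and minimize over $\theta$.

We begin with $U=V=v_j=0$ and write $t_j=1+y_j$. The Bloch energies $\xi$ at cell momentum $2\varphi$ solve $\xi^4-S\xi^2+\varrho^2=0$, where $S=t_0^2+t_1^2+t_2^2+t_3^2$ and

$$
\varrho^2=(t_0t_2+t_1t_3)^2\sin^2\varphi+(t_0t_2-t_1t_3)^2\cos^2\varphi .
$$

Filling the lowest band gives

$$
e^0=-\frac1{2\pi}\int_0^{\pi/2}\left(\sqrt{S+2\varrho}+\sqrt{S-2\varrho}\right)d\varphi .
$$

For $\delta=0$ we have $S=4+2M^2$, $t_0t_2+t_1t_3=2-M^2$, and $t_0t_2-t_1t_3=-M^2\sin2\theta$. The derivative of $e^0$ with respect to the square of the last quantity is, up to $O(M)$,

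$$
\frac1{16\pi}\int_0^{\pi/2}\frac{\cos\varphi}{\cos(\varphi/2)}\,d\varphi=A .
$$

Hence, uniformly for $|{\rm Im}\,\theta|\le1$,

$$
e^0={\rm const}+M^4[A\sin^22\theta+O(M)].\tag{8}
$$

We now include the interactions. The decomposition into scales, the counterterm independent of the distortion, and the final massive integration follow Refs. [11,12]. The new element is the control of the order $M^4$. We put $\eta=\lambda x$ and allow complex $U,V$ with $|U|+|V|<\eta$. We treat $m,\bar m,w,\bar w,\delta,u$ as independent complex variables, called sources.

Take the chemical potential to be $\mu=-\sqrt2-\nu$, and regard the sources, $\nu$, $U$ and $V$ as perturbations of the uniform chain. Its inverse propagator is $-ik_0-2\cos k+\sqrt2$. We denote this by $D_\pm(p)$ when the frequency-momentum $p$ is measured from the Fermi point $\pm\pi/4$. Let $\chi(p)$ be a smooth radial cutoff, equal to 1 for $|p|\le1/20$ and to 0 for $|p|\ge1/10$. Put $\chi_h(p)=\chi(\gamma^{-h}p)$ for $h=0,-1,\dots$, with $\gamma$ large.

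The Grassmann field is the sum of a fast field and $\sum_\pm e^{\pm i\pi j/4}\psi_\pm$, where $\psi_\pm$ has propagator $\chi/D_\pm$. Integrating out the fast field gives an effective interaction that contains $-m(P_\uparrow+P_\downarrow)$ and its conjugate, with $P_\sigma=\psi^\dagger_{+\sigma}\psi_{-\sigma}$. We move these terms into the propagator and call the rest $W_0$. The propagator becomes $G_0$, where

$$
G_h=\chi_h\begin{pmatrix}D_+&-\chi_hm\\-\chi_h\bar m&D_-\end{pmatrix}^{-1}.
$$

Integrating successively with $g_h=G_h-G_{h-1}$ gives

$$
W_{h-1}=W_h+TW_h+\sum_{\ell\ge2}N_\ell(W_h,\dots,W_h).\tag{9}
$$

Here $T$ is the sum of self-contractions, and $N_\ell$ is the connected term with $\ell$ vertices. Field independent terms are set aside as contributions to the energy. We need at most $C/\lambda$ steps. They are performed at finite length and temperature and converge uniformly, so we can work with the limiting kernels.

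A monomial $X$ with $a$ sources and $n$ fields has degree $a$ and dimension $d=a+n/2$. Its local part is obtained by moving all fields to one point. We define

$$
\|X\|_h=\kappa^aB^n\gamma^{(d-2)h}\,\inf\int|K|\,(1+\gamma^h\,{\rm diam}).
$$

The integral is over all arguments of the kernel $K$ but one, and diam is the diameter of the set of arguments. The infimum is over kernels that represent $X$ on fields supported in $|p|\le\gamma^h/10$. Norms of different monomials are added, and a prime means that the field radius $B$ is replaced by $B/4$. We choose in turn $B$ large, $\gamma$ large, $\kappa$ small and $x_0$ small. Constants $C_0$, unlike $C$, do not depend on $\gamma$ or $\kappa$.

Two estimates control Eq. (9). The first is the standard determinant and tree bound [13–15]. Let a covariance have determinant bound $b$ and weighted $L^1$ norm $\alpha$. The connected term with $\ell$ vertices, at field radius $B'$, is then at most $C_0^\ell(\alpha/b^2)^{\ell-1}$ times the product of the vertex norms at radius $B'+3b$, uniformly in volume and temperature.

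For the fast field $b$ and $\alpha$ are finite [14], so $W_0$ is analytic in the sources and couplings. For $g_h$, Gram's inequality and $|g_h|\le C_0/|p|$ give $b^2\le C_0\gamma^h$, while $\alpha\le C\gamma^{-h}$. These bounds hold for $|m|,|\bar m|\le2\kappa\gamma^h$, so Cauchy's estimate controls the expansion in $m$ and $\bar m$. Thus

$$
\|TX\|_h'\le C_0\|X\|_h,\qquad\|N_\ell(X_1,\dots,X_\ell)\|_h'\le C^\ell\prod_i\|X_i\|_h .\tag{10}
$$

The degree of each output is at least the sum of the input degrees.

The second estimate is a change of scale. Fix a reference dimension $d_0\le4$ and define the scaled norm $[X]_h=\gamma^{(2-d_0)h}\|X\|_h$. Call $X$ irrelevant if $d>d_0$, or if $d=d_0$ and its local part vanishes. For irrelevant $X$,

$$
[X]_h\le C_0\gamma^{h-h'}[X]_{h'}'\qquad(h<h').\tag{11}
$$

For $d>d_0$ this follows from the definition, since $4^n\le16^d$ and $\gamma\ge16$. For $d=d_0$, convolve each of the $n\le8$ legs with a smooth function of width $\gamma^{-h}$ whose Fourier transform is 1 on the support of the fields. This leaves $X$ unchanged. Subtracting the vanishing local part then gains a factor $C_0\gamma^h\,{\rm diam}$, which proves Eq. (11).

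Since $W_h$ is $W_0$ plus the earlier increments, the scaled norm $I_h$ of a family of irrelevant terms obeys

$$
I_h\le C\gamma^hI_0+C_0\sum_{h'>h}\gamma^{h-h'}(C_0I_{h'}+J_{h'}).
$$

The term $C_0I_{h'}$ covers self-contractions within the family and nonlinear terms bounded by a small multiple of $I_{h'}$. The forcing $J_{h'}$ bounds everything else. With $\epsilon_h=\gamma^{h/2}$, induction gives for large $\gamma$

$$
I_0\le c,\quad J_h\le c\,\epsilon_h+c'\quad\Longrightarrow\quad I_h\le C(c\,\epsilon_h+c').\tag{12}
$$

We also need a selection rule. Assign charge $+1$ to $m,w$ and $-1$ to $\bar m,\bar w$. Assign charge $+\frac12$ to $\psi_+,\psi_-^\dagger$ and $-\frac12$ to $\psi_-,\psi_+^\dagger$. The total charge $Q$ is additive in Eq. (9). A monomial with $l$ factors $\delta$ or $u$ oscillates as $e^{i\pi(Q+2l)j/2}$. Eight slow fields carry momentum at most $0.8<\pi/2$. Therefore a monomial with $n\le8$ vanishes unless $Q+2l\equiv0\pmod4$.

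Consider first the source-free part of $W_h$, with $d_0=2$, and suppose that its norm is $O(\eta)$ on earlier scales. Self-contraction of a local quartic term gives only local quadratic and constant terms. By Eq. (12), the terms with $n\ge6$ and the nonlocal quartic terms are therefore $O(\eta\epsilon_h+\eta^2)$. The local quartic and nonlocal quadratic terms change by this amount per step. They remain $O(\eta+\eta x)$, where for the quadratic terms we use Eq. (11) with $d_0=1$.

The local quadratic coefficient $\gamma^h\nu_h$ is the same for both Fermi points, by reflection. It obeys $\nu_{h-1}=\gamma(\nu_h+\beta_h)$ with $|\beta_h|\le C\eta$, and likewise $\nu_0=\nu+O(\eta)$. Requiring $\nu_h$ to vanish at the lowest scale gives

$$
\nu_h=-\sum_{h'\le h}\gamma^{h'-h}\beta_{h'} .
$$

The $\nu_h$ enter $\beta_h$ only through nonlinear terms, which are $O(\eta^2)$. This equation thus maps a polydisc of radius $C'\eta$, with $C'$ large, holomorphically into a smaller one. Its unique fixed point closes the induction and determines $\nu(U,V)$. This function is analytic, is real for real couplings, vanishes at $U=V=0$, and does not depend on the sources.

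Next let $W_h^0$ be the flow for $U=V=\nu=0$. It is quadratic and irrelevant, because its local term of degree 1 was moved into the propagator. In $W_h-W^0_h$, every nonlinear term of degree 1 contains a source-free factor. The irrelevant terms of degree 1 are thus $O(\eta)$, and the local term grows by $O(\eta)$ per step, to at most $O(x)$. All terms of higher degree are irrelevant. Equation (12) gives

$$
\|W_h^0\|_h\le C\kappa\epsilon_h,\qquad\|W_h-W_h^0\|_h\le Cx .\tag{13}
$$

Now let $e^{-3L_0}\le M\le C\lambda$. Let all sources have modulus at most $4M$, with $|m\bar m-M^2|\le M^2/10$. We stop at the scale $h^*$ where $8M\le\kappa\gamma^{h^*}<8\gamma M$, and integrate $G_{h^*}$ in one step. This is allowed because

$$
{\rm Re}\,(\chi_h^2m\bar m-D_+D_-)\ge\tfrac12(\chi_h^2M^2+|p|^2),
$$

so that $G_{h^*}$ obeys the same kind of bounds as $g_{h^*}$.

For real distortions, the density given by this expansion is exactly $1/2$. Indeed, at $U=V=0$ the chemical potential lies in the gap above the lowest band. A gapped free fermion system keeps a unique gapped ground state under sufficiently weak local interactions, uniformly in the volume [16]. The density is therefore $1/2$ for very small real $U,V$, and by analyticity for all $|U|+|V|<\eta$. Thus $e$ is the grand canonical energy plus $\mu/2$.

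The normalization of $G_0$ contributes $-m\bar m\ln(1/M)/(\pi\sqrt2)+O(M^2)$ to $e$. The contribution of step $h$ has norm $O(x+\epsilon_h)$ and no term of degree 1. Summing over scales,

$$
e=e_*-\frac{m\bar m}{\pi\sqrt2}\ln\frac1M+O(M^2x/\lambda),\tag{14}
$$

where $e_*$ does not depend on the sources and the error is analytic in them.

Equation (14) locates the minimizers. Put $R^2=|w|^2+\delta^2+u^2$. The elastic energy is at least $(1-x)M^2/4\lambda+R^2/2\lambda$. Choose $\Lambda=Cx/\lambda\ge1$ so that it covers the errors. For $R\le M$,

$$
E-e_*\ge\frac{M^2}{\pi\sqrt2}\left[L_0-\ln\frac1M-\Lambda\right]+\frac{R^2}{2\lambda}.\tag{15}
$$

The trial state with $R=0$ and $\ln(1/M)=L_0+2\Lambda$ has $E-e_*\le-\Lambda e^{-2L_0-4\Lambda}/(\pi\sqrt2)$.

All configurations not covered by Eq. (15) lie higher than this trial state. Since $e$ is Lipschitz in the sources, those with $\max(M,R)>C\lambda$ lie above the undistorted chain, and those with $\max(M,R)<e^{-3L_0}$ have $E-e_*\ge-Ce^{-3L_0}$. In the remaining case $M<R$, concavity of $e$ in $m$ bounds it below by its minimum on the circle $|m|=R$. This gives

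$$
E-e_*\ge\frac{R^2}{\pi\sqrt2}\left[2L_0-\ln\frac1R-\Lambda\right]\ge-Ce^{-4L_0+2\Lambda}.
$$

Comparing Eq. (15) with the trial state now yields $|\ln(1/M)-L_0|\le3\Lambda$ and $R^2\le CxM^2$. Stationarity in $w$ at fixed $m$, with Cauchy's estimate applied to Eq. (14), gives

$$
w=-2U_Hf\,m+O(x^2M),\qquad f=\frac1{8\lambda}.\tag{16}
$$

We turn to the phase dependence. Let $Y^{(1)}$ be the part of $W_h$ linear in $(\delta,u)$. Let $Y^{(2)}$ be the part free of $\delta$ and $u$ with $Q\ne0$. By the selection rule, every monomial of $Y^{(s)}$ has $d\ge s+2$, and we take $d_0=s+2$.

At $d=d_0$ all charges in a monomial have the same sign. A local monomial of this kind with six or more fields would contain three factors $\psi^\dagger_+$ or three factors $\psi^\dagger_-$, and so vanishes by the Pauli principle. Apart from conjugates, the only terms that are not irrelevant are therefore

$$
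z_1(h)(P_\uparrow+P_\downarrow)+z_2(h)P_\uparrow P_\downarrow ,
$$

where $z_1(h)$ has degree $s+1$ and $z_2(h)$ has degree $s$ in the sources.

Their initial values follow from the one-electron matrix elements

$$
\langle k-\tfrac\pi2|H|k\rangle=\tfrac12\bar w-\bar\Delta\cos(k-\tfrac\pi4),\qquad\langle k+\pi|H|k\rangle=u-2i\delta\sin k .
$$

A fast line gives $-1/(2\sqrt2)$ at $k=\pm3\pi/4$ and zero at $k=\pm\pi/4$. The steps $-\pi/4\to-3\pi/4$ and $3\pi/4\to\pi/4$ have amplitude $\bar w/2$, because the cosine vanishes. The step $-3\pi/4\to3\pi/4$ has amplitude $\bar m+\bar w$. The steps $-\pi/4\to3\pi/4$ and $-3\pi/4\to\pi/4$ have amplitude $r=u+i\sqrt2\delta$.

The tree value $z_1$ is the sum over paths from $-\pi/4$ to $\pi/4$. The tree value $z_2$ comes from attaching such steps to any one of the four legs of a $U$ vertex. The corresponding $V$ vertex vanishes, since its momentum transfer is $\pm\pi/2$. Dressing two different legs gives $O(\eta w^2)$. Thus

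$$
\begin{aligned}
s=1:&\quad z_1=-\frac{r\bar w}{2\sqrt2},&&z_2=-\sqrt2\,Ur,\\
s=2:&\quad z_1=\frac{\bar w^2\bar m}{32}+O(w^3),&&z_2=\frac{U\bar w\bar m}4+O(\eta w^2).
\end{aligned}\tag{17}
$$

The values $z_1(0)$ and $z_2(0)$ differ from these by $O(\eta)$ and $O(\eta^2)$ in norm.

In view of Eq. (16), we now give each factor $w$ or $\bar w$ an extra weight $x$ in the norm, and we set $w=\bar w=0$ in the reference flow $W^0$. Equations (10)–(13) remain valid, and the expansion covers $|w|,|\bar w|\le4xM$. The reference part $Y^0$ is quadratic. Its lowest degree is $s+1$, which Eq. (9) leaves unchanged and whose local part vanishes by Eq. (17). Hence $[Y^0]_h\le C\epsilon_h$.

With $\zeta=\eta x^{s-1}$, the scaled norms of the parts of $Y-Y^0$ obey, up to constants, the bounds

$$
\begin{array}{lll}
\text{degree}&\text{part}&\text{bound}\\\hline
<s&\text{all}&\eta^2\epsilon_h\\
s&n\ge6&\eta^2\epsilon_h+\eta\zeta\\
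s&n=4,\ \text{nonlocal}&\eta\epsilon_h+\eta\zeta\\
s&z_2(h)&\zeta\\
s+1&n\ge4&\eta\epsilon_h+x\zeta\\
s+1&n=2,\ \text{nonlocal}&x\epsilon_h+x\zeta\\
s+1&z_1(h)&x^s\\
\ge s+2&\text{all}&x\epsilon_h+\eta+x^{s+1}
\end{array}\tag{18}
$$

They hold at $h=0$ by Eq. (17), because a kernel with $n$ legs has order at least $n/2-1$ in $U,V$, and every term of $Y-Y^0$ contains $U$, $V$, $\nu$ or a factor $w$ or $\bar w$.

For the induction, note that each nonlinear increment of $Y-Y^0$ has either a factor $Y-Y^0$, or a factor $Y^0$ together with a factor $W-W^0$. Any further factor costs $O(\eta)$ if it is source-free and $O(x+\epsilon_h)$ otherwise. Below degree $s$ there is no forcing, and Eq. (12) gives the first row.

At degree $s$ the nonlinear forcing is $O(\eta\zeta+\eta^2\epsilon_h)$. Self-contraction only lowers $n$, so Eq. (12) gives the second row and then the third. The increments of $z_2(h)$ are also $O(\eta\zeta+\eta^2\epsilon_h)$. Summing them,

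$$
z_2(h)=z_2+O(x\zeta+\eta^2).
$$

At degree $s+1$, contraction of $z_2(h)P_\uparrow P_\downarrow$ adds $z_2(h)\bar mf_h$ to $z_1(h)$, where

$$
f_h=\int\frac{d^2p}{(2\pi)^2}\,\frac{\chi_h^2-\chi_{h-1}^2}{-D_+D_-}=O(1).
$$

The other self-contractions from lower degree are $O(\eta\epsilon_h+\eta\zeta)$. Nonlinear terms with a $Y$ factor of lower degree are $O[(x+\epsilon_h)(\zeta+\eta\epsilon_h)]$. Those with a $Y$ factor of degree $s+1$ are $O[\eta(x^s+\epsilon_h)]$. All three are $O(\eta\epsilon_h+x\zeta)$. This gives the fifth and sixth rows. Since quadratic terms have no field dependent self-contraction, it also gives

$$
z_1(h)=z_1+z_2\bar m\sum_{h'>h}f_{h'}+O(\eta+x^{s+1}).\tag{19}
$$

At higher degree, self-contractions from lower degree are $O(\eta)$, and the nonlinear forcing is $O(x\epsilon_h+\eta+x^{s+1})$. This gives the last row. Later rows act back on earlier ones only with a factor $\eta$ per step, or $O(x)$ in total, so the induction closes for small $x$.

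By Eq. (18), step $h$ adds $2z_1(h)\bar mf_h$ and its conjugate to the energy at degree $s+2$, relative to the reference flow. The error is $O(x\epsilon_h+\eta+x^{s+1})M^{s+2}$. Terms of higher degree form a geometric series in $M/\gamma^h$ and total $O(xM^{s+2})$. The fast integration and the last step contribute errors of the same size.

We insert Eq. (19) and use

$$
\sum_{h>h^*}f_h=\frac{\ln(1/M)}{2\pi\sqrt2}+O(1)=f\,[1+O(x)],\qquad\sum_{h>h^*}f_h^2=O(1/\lambda).
$$

The contribution of $Y^{(s)}$ to $e$, minus its value for the free chain, is then

$$
\left(2z_1\bar mf+z_2\bar m^2f^2+\text{conjugate}\right)+O\left[(x+x^{s+1}/\lambda)M^{s+2}\right].\tag{20}
$$

Terms containing only factors with $Q=0$ are invariant under a common rotation of the phases of $m$ and $w$.

It remains to minimize. Write $w=(w_1+iw_2)e^{-i\theta}$. Keep $M$ and $w_1$ at their values in a minimizer, and let $q=(\delta,u,w_2)$. At $q=0$, and uniformly for $|{\rm Im}\,\theta|\le1$, Eqs. (8), (16), (17) and (20) give

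$$
e={\rm const}+M^4\left[\left(A-f^3(U_H^2-2UU_H)\right)\sin^22\theta+O(x+x^3/\lambda)\right],\tag{21}
$$

$$
\partial_\delta e=M^2\left[4f^2(U-U_H)\sin2\theta+O(1+x^2/\lambda)\right],\qquad\partial_ue=O(M^2x/\lambda).\tag{22}
$$

The $\theta$ average of $e$ is even in $w_2$ by reflection. Cauchy's estimate on the rest gives $\partial_{w_2}e=O(M^3/x\lambda)$, which is negligible because $M$ is exponentially small.

The elastic energy does not depend on $\theta$. Its Hessian in $q$ is diagonal, with entries $1/\lambda$, $2/U_H$ and $1/U_H+1/8\lambda$. By Eq. (14), the gradient of $e$ in the ball $|q|\le M/10$ is $O(Mx/\lambda)$ and its Hessian is $O(x/\lambda)$. The stationarity equation for $q$ is thus a contraction. It has a unique solution $q(\theta)$ in this ball, analytic in $\theta$, and the minimizer lies on this branch.

Relaxing $q$ lowers the energy by $\lambda(\partial_\delta e)^2/2+O(M^4x^3/\lambda)$, where the error includes the gain from $u$ and $w_2$. Since $8\lambda f^4=f^3=1/(512\lambda^3)$, Eqs. (21) and (22) combine to give

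$$
E(\theta)={\rm const}+M^4\left[\Gamma\sin^22\theta+\Phi(\theta)\right],\qquad|\Phi|\le C(x+x^3/\lambda).\tag{23}
$$

By uniqueness of $q(\theta)$, reflection makes $\Phi$ even, and translation gives it period $\pi/2$. Therefore $\Phi'$ vanishes at multiples of $\pi/4$. Cauchy's estimate in the strip gives $|\Phi'|\le C(x+x^3/\lambda)|\sin4\theta|$ for real $\theta$. Outside the stated window $E'(\theta)$ thus has the sign of $\Gamma\sin4\theta$. The minimum is exactly at $\theta=0$ for $\Gamma>0$ and at $\theta=\pi/4$ for $\Gamma<0$, modulo $\pi/2$.

At $\theta=0$, reflection in a site forces $\delta=w_2=0$. At $\theta=\pi/4$, reflection in a bond forces $u=w_2=0$, and Eq. (22) gives Eq. (5). The leading term of Eq. (5) dominates its error, because the condition on $\Gamma$ implies $|U-U_H|/\lambda\ge{\rm const}\,(\lambda^{1/2}+x^{3/2})$. Differentiating Eq. (14) with respect to $w$ at fixed $\Delta$, and using Eq. (22) for $u$, gives Eq. (6). This completes the proof.

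These results give a simple picture of the switch. The band energy favors BOW1 by $AM^4$. Dimerization allows the on-site repulsion to scatter two electrons together across the Fermi sea. Each electron brings one Peierls logarithm, of size $1/\lambda$, so the force on $\delta$ is of order $UM^2/\lambda^2$. This force is largest for BOW2 and vanishes for BOW1. The resulting gain, of order $U^2M^4/\lambda^3$, overcomes the band term at $U\sim\lambda^{3/2}$.

The dimerization is therefore essential. If it is forbidden and $U_H=0$, Eq. (21) keeps BOW1 lowest as long as $|U|,|V|\ll\lambda^{4/3}$, far beyond $U_c$. The crossing found for a pure $2k_F$ distortion on small rings [1] is not the mechanism at weak coupling. Correlation also matters at leading order. The Hartree approximation amounts to replacing $(U,U_H)$ by $(0,U_H-U)$, which loses the term $-U^2$ in Eq. (4) and underestimates $U_c$ by a factor $\sqrt2$. The reason is that it keeps a local six-fermion process that the Pauli principle forbids.

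The e-mv coupling changes the accepted picture of the uncorrelated chain, which Ref. [1] describes as BOW1 with CDW1. At $U=V=0$, Eq. (4) gives BOW2 for $2.33\,\lambda^{3/2}\lesssim U_H\ll\lambda$. There are in fact two bond-centered phases, on either side of the BOW1 region. For $U>U_H$ the dimerization weakens the modulated bonds, as in the spin-Peierls state of MEM(TCNQ)$_2$ [1]. For $U<U_H$ it strengthens them. The latter is the sign found for (EDO-TTF)$_2$PF$_6$ in Ref. [8], where it was modeled with additional elastic terms.

Our proof does not exclude distortions of longer period, and it does not determine the order of the transition inside the window $|\Gamma|\le C(x+x^3/\lambda)$. We have not estimated $x_0$, and the real materials have stronger interactions than those treated here. In particular, the full MEM(TCNQ)$_2$ pattern requires $|\delta|>|\Delta|/2$, which Eq. (5) rules out at weak coupling. Equations (4) and (7) fix the limiting form of the phase boundary, against which calculations at intermediate coupling can be tested.

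## References

[1] K. C. Ung, S. Mazumdar, and D. Toussaint, Phys. Rev. Lett. **73**, 2603 (1994).

[2] J. Riera and D. Poilblanc, Phys. Rev. B **62**, R16243 (2000).

[3] R. T. Clay, S. Mazumdar, and D. K. Campbell, Phys. Rev. B **67**, 115121 (2003).

[4] R. T. Clay, A. B. Ward, N. Gomes, and S. Mazumdar, Phys. Rev. B **95**, 125114 (2017).

[5] P. A. Lee, T. M. Rice, and P. W. Anderson, Solid State Commun. **14**, 703 (1974).

[6] V. J. Emery, R. Bruinsma, and S. Barišić, Phys. Rev. Lett. **48**, 1039 (1982); K. Penc and F. Mila, Phys. Rev. B **50**, 11429 (1994).

[7] H. Yoshioka, M. Tsuchiizu, and Y. Suzumura, J. Phys. Soc. Jpn. **69**, 651 (2000).

[8] M. Tsuchiizu and Y. Suzumura, arXiv:0801.1891.

[9] H. D. Rosales and D. C. Cabra, arXiv:0907.2840.

[10] T. Kennedy and E. H. Lieb, Phys. Rev. Lett. **59**, 1309 (1987); E. H. Lieb and B. Nachtergaele, Phys. Rev. B **51**, 4777 (1995).

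[11] G. Benfatto, G. Gentile, and V. Mastropietro, J. Stat. Phys. **92**, 1071 (1998).

[12] V. Mastropietro, arXiv:cond-mat/0111164.

[13] M. Salmhofer and C. Wieczerkowski, J. Stat. Phys. **99**, 557 (2000), Theorem 1.

[14] W. Pedra and M. Salmhofer, Commun. Math. Phys. **282**, 797 (2008), in particular Theorem 4.5.

[15] A. Giuliani, V. Mastropietro, and S. Rychkov, J. High Energy Phys. **01**, 026 (2021), for multilinear bounds in weighted norms.

[16] W. De Roeck and M. Salmhofer, Commun. Math. Phys. **365**, 773 (2019).

| State | $\theta$ | $(y_0,y_1,y_2,y_3)$ | $2k_F$ charge pattern | Region |
|---|---|---|---|---|
| BOW1, CDW1 | $0$ | $\lvert\Delta\rvert\,(1,-1,-1,1)/\sqrt2$ | $(+,0,-,0)$ | $\Gamma>0$ |
| BOW2, CDW2 | $\pi/4$ | $\lvert\Delta\rvert\,(1,0,-1,0)+\delta\,(1,-1,1,-1)$ | $(+,+,-,-)$ | $\Gamma<0$ |

TABLE I. The two period 4 states and their regions of stability, outside the window stated after Eq. (4). The hopping between sites $j$ and $j+1$ is $1+y_j$. In the second row $\delta$ has the sign of $U_H-U$.
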